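\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\rpay}[2]{\mathcal{R}(#1,#2)}
\newcommand{\cpay}[2]{\mathcal{C}(#1,#2)}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\xbfs}{\mathbf{x}^*}
\newcommand{\ybfs}{\mathbf{y}^*}

\begin{document}
\title{\bf A Short Proof that 1/2-Well-Supported Nash Equilibria of Bimatrix Games
Can Be Found in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deligkas, Fasoulakis and Markakis proved that, for every constant $\delta>0$, a
$(\half+\delta)$-well-supported Nash equilibrium of a bimatrix game can be computed in
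polynomial time. We give a short proof of this result, which also covers $\delta=0$. The
algorithm repeats one rule: each player minimizes the opponent's best payoff, and an action
that earns less than $1/2$ is deleted whenever another action of the same player earns more
than $1/2$. Correctness follows by looking at the last deletion and taking one convex
combination. The analysis uses no fixed-point theorem, no minimax theorem or duality, and no
sampling. The only result we quote is that linear programs can be solved in polynomial time.
\end{abstract}

\section{Introduction}
Every finite game has a Nash equilibrium~\cite{Nash}, but finding one is PPAD-complete already
for two players~\cite{DGP,CDT}. It is therefore natural to ask how close to an equilibrium we
can get in polynomial time. For payoffs in $[0,1]$, there are two standard ways to measure
this. An $\eps$-Nash equilibrium asks that each player's mixed strategy be within $\eps$ of a
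best response. An $\eps$-well-supported Nash equilibrium ($\eps$-WSNE) asks the same of every
single action that the player uses. This paper concerns the second, more demanding, notion.

Kontogiannis and Spirakis~\cite{KS} showed how to compute a $\frac23$-WSNE in polynomial time.
The constant was lowered to $0.6608$ in~\cite{FGSS} and to $0.6528$ in~\cite{CDFFJS}. Deligkas,
Fasoulakis and Markakis~\cite{DFM} then reached $\half+\delta$ for every constant $\delta>0$.
Their algorithm solves two zero-sum games, compares the values, and branches into three cases,
each with its own way of producing a profile. The hardest case applies Nash's theorem to a
subgame, sparsifies the resulting equilibrium by the sampling theorem of Czumaj, Fasoulakis and
Jurdzi\'nski~\cite{CFJ}, and finds the sparse profile among
$n^{O(\log(1/\delta)/\delta^2)}$ candidates. More recently, Liu~\cite{Liu} took up the
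guarantee $\half$ with no slack, using a technique called support contraction.

\subsection{Our contribution}
We prove the main result of~\cite{DFM}, with $\delta=0$, by means of a different algorithm. Our
contribution is the simplicity of this algorithm and of its analysis.

\paragraph{The algorithm.}
Algorithm~1 is one loop, with one deletion rule applied to both players, and it always returns
the pair of strategies it computed last. It solves at most $4n-2$ linear programs. It does not
compare the values of the two players, and it has no separate procedures for low and high
payoffs.

\paragraph{The analysis.}
The proof considers one player at a time, and only the last action that this player lost. It
needs no invariant, no induction, and no equilibrium of any auxiliary game. The reason lies in
how the game is shrunk. In~\cite{DFM} one passes to the support of a max-min strategy, and the
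effect of this step is understood through the equilibria of zero-sum games. We never compute a
max-min strategy, and our algorithm never inspects a support. A deletion is decided by payoffs
alone, and it is justified directly by the optimality of the strategy that caused it.

\subsection{Further related work}
Our ingredients have the following sources. The two sufficient conditions in
Observation~\ref{obs:half} are from~\cite{CFJ}, where they give a $(\half+\delta)$-WSNE in
symmetric games. Solving a separate zero-sum problem for each payoff matrix is the starting
point of~\cite{CDFFJS,DFM}, and the profile of our first round is the one returned in the
low-payoff case of~\cite{DFM}. The mixing step in Lemma~\ref{lem:last} is the standard argument
that a slack constraint of a linear program can be dropped. It appears, for example, in
Loomis's inductive proof of the minimax theorem~\cite{Loomis}.

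The closest recent work is that of Liu~\cite{Liu}. We credit to it both the removal of $\delta$
and the general idea of repeatedly shrinking the action sets, and we claim neither as new. Only
an excerpt from the introduction of that preprint was available to us. We therefore make no
step-by-step comparison with it, and further overlap is possible.

For any constant $\eps>0$, an $\eps$-WSNE can be found in quasi-polynomial time~\cite{LMM,KS}.
For small enough $\eps$ such a running time is necessary under the exponential-time hypothesis
for PPAD~\cite{Rub}. For the weaker notion of $\eps$-Nash equilibrium, polynomial-time
algorithms achieve $\frac13+\delta$~\cite{DFM13}, and an improvement below $\frac13$ is reported
in~\cite{LL}.

\section{Preliminaries}
Let $[n]=\{1,\dots,n\}$. A bimatrix game is a pair $(R,C)$ of $n\times n$ matrices with
rational entries in $[0,1]$, given in binary. The actions of the row player are the rows, and
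those of the column player are the columns. A mixed strategy $\xbf$ is a probability vector on
$[n]$, and $\supp(\xbf)$ is the set of its positive coordinates. For nonempty $S\subseteq[n]$,
we write $\Delta(S)$ for the set of mixed strategies with support contained in $S$, and $e_i$
denotes the strategy that always plays action $i$. Under the profile $(\xbf,\ybf)$, the row
player earns $\rpay{\xbf}{\ybf}=\xbf^TR\ybf$ and the column player earns
$\cpay{\xbf}{\ybf}=\xbf^TC\ybf$.

\medskip\noindent{\bf Well-supported Nash equilibria.}
The profile $(\xbf,\ybf)$ is an $\eps$-WSNE if
\begin{align}
\rpay{e_k}{\ybf}-\rpay{e_i}{\ybf}&\le\eps
 &&\text{for all } i\in\supp(\xbf) \text{ and } k\in[n], \label{eq:row}\\
\cpay{\xbf}{e_k}-\cpay{\xbf}{e_j}&\le\eps
 &&\text{for all } j\in\supp(\ybf) \text{ and } k\in[n]. \label{eq:col}
\end{align}
In particular, a $\half$-WSNE is a $(\half+\delta)$-WSNE for every $\delta>0$.

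\medskip\noindent{\bf Linear programming.}
An optimal solution of a feasible and bounded linear program with rational data can be computed
in time polynomial in the bit length of the data~\cite{Kha}. We use this to minimize
$\max_{i\in I}\rpay{e_i}{\ybf}$ over $\ybf\in\Delta(J)$, for nonempty $I,J\subseteq[n]$. This is
the linear program
\[
\text{minimize } u \quad\text{subject to}\quad \ybf\in\Delta(J)
\quad\text{and}\quad \rpay{e_i}{\ybf}\le u \ \text{ for all } i\in I,
\]
which is feasible and bounded. The same applies with the players exchanged.

\section{The algorithm}
The algorithm keeps a set $I$ of surviving rows and a set $J$ of surviving columns. All ties
are broken arbitrarily.

\begin{tcolorbox}[title={Algorithm 1: Computing a $\frac12$-WSNE}]
{\bf Input:} A bimatrix game $(R,C)$.

\smallskip
Set $I=J=[n]$ and repeat the following round.
\begin{enumerate}
\item[\bf 1.] Find $\ybf\in\Delta(J)$ minimizing $u=\max_{i\in I}\rpay{e_i}{\ybf}$.\\
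Find $\xbf\in\Delta(I)$ minimizing $v=\max_{j\in J}\cpay{\xbf}{e_j}$.
\item[\bf 2.] If some $i\in I$ has $\rpay{e_i}{\ybf}<\half<u$, delete one such $i$ from $I$.
\item[\bf 3.] Else, if some $j\in J$ has $\cpay{\xbf}{e_j}<\half<v$, delete one such $j$ from $J$.
\item[\bf 4.] Else, stop and return $(\xbf,\ybf)$.
\end{enumerate}
\end{tcolorbox}

\begin{theorem}\label{thm:main}
Algorithm 1 computes a $\half$-WSNE of any bimatrix game in polynomial time. Hence it computes
a $(\half+\delta)$-WSNE for every $\delta>0$, in time that does not depend on $\delta$.
\end{theorem}

The idea of the proof is as follows. When the algorithm stops, the surviving rows either all
earn at least $\half$ or all earn at most $\half$. In the first situation no row, deleted or
not, can beat them by more than $\half$. In the second situation a deleted row could be
dangerous, but we will see that then no row was ever deleted.

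\subsection{Proof of Theorem~\ref{thm:main}}
A deleted row earns less than $u$, so a row attaining $u$ survives and $I$ is never empty. The
same holds for $J$. Every round except the last deletes an action, so there are at most $2n-1$
rounds. Each round solves two linear programs whose coefficients are $0$, $\pm1$, or entries of
the input. The running time is therefore polynomial.

Let $(\xbfs,\ybfs)$ be the output, let $I^*$ be the final set of rows, and let
$u^*=\max_{k\in I^*}\rpay{e_k}{\ybfs}$. We prove~\eqref{eq:row} for $(\xbfs,\ybfs)$ with
$\eps=\half$. The order of Steps 2 and 3 plays no role in the argument, so~\eqref{eq:col}
follows by exchanging the players.

\begin{observation}[\cite{CFJ}]\label{obs:half}
Condition~\eqref{eq:row} holds with $\eps=\half$ if, against $\ybf$, all $n$ rows earn at most
$\half$, or all rows in $\supp(\xbf)$ earn at least $\half$.
\end{observation}
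\begin{proof}
The left side of~\eqref{eq:row} is at most $\half-0$ under the first assumption, and at most
$1-\half$ under the second.
\end{proof}

\begin{lemma}\label{lem:last}
If $u^*\le\half$, then no row was ever deleted.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $i$ be the last row deleted. Let $I,J,\ybf,u$ be as in Step~1 of the
round that deleted it. Then $I=I^*\cup\{i\}$ and $\rpay{e_i}{\ybf}<\half<u$. Also
$\ybfs\in\Delta(J)$, because columns are never restored. Put $t=u-\half\in(0,\half]$ and
$\zbf=(1-t)\ybf+t\ybfs\in\Delta(J)$. Since payoffs lie in $[0,1]$ and $u^*\le\half<u$,
\begin{align*}
\rpay{e_i}{\zbf}&\le\rpay{e_i}{\ybf}+t<\half+t=u,\\
\rpay{e_k}{\zbf}&\le(1-t)u+tu^*<u \qquad\text{for every } k\in I^*.
\end{align*}
So $\zbf$ holds every row of $I$ strictly below $u$. This contradicts the choice of $\ybf$ in
Step~1.
\end{proof}

If $u^*\le\half$, then $I^*=[n]$ by Lemma~\ref{lem:last}, so all $n$ rows earn at most $\half$
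against $\ybfs$. If $u^*>\half$, then every row of $I^*\supseteq\supp(\xbfs)$ earns at least
$\half$ against $\ybfs$, since Step~2 deleted nothing in the last round. Either way,
Observation~\ref{obs:half} gives~\eqref{eq:row}. \qed

\section{Discussion}
The guarantee $\half$ for general bimatrix games follows from one deletion rule and one convex
combination. We close with three questions.
\begin{itemize}
\item Can a constant below $\half$ be achieved in polynomial time? Algorithm~1 does not achieve
one. If both payoff matrices have first row $(\half,\half)$ and second row $(0,0)$, it stops in
the first round with $\xbf=e_2$, which is exactly $\half$ worse than $e_1$. Moving the
threshold does not improve the analysis either: with threshold $\theta$ in place of $\half$,
the same proof gives $\max\{\theta,1-\theta\}$.
\item Can the number of rounds be reduced? We do not know whether a natural algorithm finds a
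$\half$-WSNE by solving a constant number of linear programs of size comparable to the game.
\item Is there an equally short analysis in the payoff-query model? The paper~\cite{DFM} also
contains a randomized version of its algorithm that uses $O(n\log n)$ queries for constant
accuracy. Algorithm~1 reads the whole game, and we have not addressed that second result.
\end{itemize}

\end{document}
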